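\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{N-1}}
\newcommand{\into}{\int_\Omega}
\newcommand{\intb}{\int_{\partial\Omega}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\begin{frontmatter}
\title{Large solutions for the $1$-Laplacian from a single minimum problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Moll and Petitta for large solutions of $\Delta_1u=f(u)$. The solution is $u=f^{-1}(1/w)$, where $w$ minimizes the total variation minus $\int\log w$. The proof applies to every bounded Lipschitz domain and to every increasing $f$ whose range contains $]0,+\infty[$. We also shorten the proof that large solutions for the $p$-Laplacian converge to $u$ as $p\to1^+$.
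\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

Since the work of Keller \cite{Ke} and Osserman \cite{Os}, it has been known that a strong enough absorption term allows an elliptic equation to have solutions which blow up on the whole boundary. For $p>1$, the model problem is
\begin{equation}\label{plap}
\begin{cases}\Delta_pu=f(u)&\text{in }\Omega,\\ u=+\infty&\text{on }\partial\Omega,\end{cases}
\end{equation}
and its solvability is governed by the Keller--Osserman condition
\begin{equation}\label{KO}
\int_1^\infty F(s)^{-1/p}\,ds<+\infty,\qquad F(s)=\int_0^sf(t)\,dt
\end{equation}
(see for instance \cite{Ma}). Moll and Petitta \cite{MP} studied the limit problem
\begin{equation}\label{main}
\begin{cases}\Delta_1u:=\Div\Big(\dfrac{Du}{|Du|}\Big)=f(u)&\text{in }\Omega,\\ u=+\infty&\text{on }\partial\Omega,\end{cases}
\end{equation}
where the boundary condition means that the field representing $Du/|Du|$ has normal trace $1$. Their main theorem \cite[Theorem 4.5 and Corollary 3.2]{MP} gives a unique solution under two assumptions: $f$ is increasing with $f^{-1}$ locally Lipschitz in $]0,+\infty[$, and $\Omega$ either satisfies a uniform interior ball condition or is a convex body.

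Their proof starts from $f(s)=s$ and treats the two classes of domains separately. The first relies on the $m$-complete accretivity of an operator built in \cite{MPpar}. The second relies on the theory of Cheeger sets and calibrations of convex bodies \cite{AC,ACC}, and on the variational mean curvature $H_\Omega$ of \cite{BGT,Ba}, which is assembled from a one-parameter family of geometric minimum problems. A chain rule for Anzellotti's pairing then gives the general $f$.

Here all of this is replaced by the minimization of one convex functional,
\begin{equation}\label{J}
J(w)=|Dw|(\Omega)+\intb w\,d\Hn-\into\log w\,dx,\qquad 0\le w\in BV(\Omega).
\end{equation}
The reason is that, formally, $w=1/f(u)$ turns \eqref{main} into $-\Delta_1w=1/w$ with $w=0$ on $\partial\Omega$. This problem does not involve $f$, and its boundary datum is finite. Two elementary variations of the minimizer, together with the coarea formula, give two inequalities. The Hahn--Banach theorem and Green's formula then show that $f^{-1}(1/w)$ is a large solution. No approximating equation is used.

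\medskip
Neither the substitution nor the logarithmic functional is new. The problem $-\Delta_1w=1/w$ was solved on Lipschitz domains in \cite{DGS,DGOP}, by $p$-Laplace approximation and an extension of Anzellotti's theory. The formula $w=-1/H_\Omega$ for convex $\Omega$ is deduced from \cite{MP} in \cite{DGOP,MOP,GPS}; we use that link in the opposite direction. For $p>1$, the analogous logarithmic minimum problem is studied in \cite{EP}. Duality and the coarea formula are the usual tools for describing the subdifferential of the total variation (see \cite{ACM,CGN}). Our contribution is to combine these ideas into a direct proof, which uses none of the existence results just mentioned.

\medskip
The paper is organized as follows. Section \ref{sec2} lists the textbook facts we need, and Section \ref{sec3} contains the definition of solution and the comparison principle. Existence is proved in Section \ref{sec4}. Section \ref{sec5}, which is not needed for the main theorem, treats the limit $p\to1^+$.

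Throughout, $\Omega\subset\R^N$ is a bounded open set with Lipschitz boundary, and \emph{increasing} means strictly increasing. The hypotheses on $f:\R\to\R$ are:
\begin{itemize}
\item[$(H_1)$] $f$ is increasing.
\item[$(H_2')$] $f$ is increasing and $]0,+\infty[\,\subset f(\R)$.
\item[$(H_3)$] $f$ is continuous and increasing, $f(0)=0$, and $f(s)\ge cs^q$ for all $s\ge0$ and some $c,q>0$.
\end{itemize}
Condition $(H_2')$ only says that $f^{-1}$ is defined in $]0,+\infty[$. It is therefore weaker than the assumption $(H_2)$ of \cite{MP} recalled above. The results are:
\begin{itemize}
\item Under $(H_1)$, a large solution is maximal, hence unique (Theorem \ref{maximal}).
\item Under $(H_2')$, a large solution exists on every $\Omega$ (Theorem \ref{exist}). Among increasing functions, $(H_2')$ is also necessary for this (Remark \ref{sharp}).
\item Under $(H_3)$, every family of nonnegative solutions of \eqref{plap} converges to it as $p\to1^+$ (Theorem \ref{stab}). This contains \cite[Theorem 5.1]{MP}.
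\end{itemize}
One detail of the statement in \cite{MP} needs a correction. Solutions are required there to lie in $L^1(\Omega)$. We prove this, and indeed boundedness, under the interior ball condition. On convex bodies it is false in general (Example \ref{square}), and $L^1(\Omega)$ has to be read as $L^1_{loc}(\Omega)$.

\section{Preliminaries and notation}\label{sec2}

We write $T_k(s)=\max(-k,\min(s,k))$ and $[u>t]=\{x\in\Omega:u(x)>t\}$, and similarly for other level sets. The symbols $a\vee b$ and $a\wedge b$ denote the maximum and the minimum. We omit $dx$ and $d\Hn$ from integrals over $\Omega$ and $\partial\Omega$.

\subsection{Functions of bounded variation}

For $\phi\in L^1(\Omega)$, let $V(\phi)\in[0,+\infty]$ be the total variation in $\R^N$ of the extension of $\phi$ by zero. For measurable $E\subset\Omega$, let $\Per(E)=V(\chi_E)$. The following facts are standard (see \cite[Chapter 3]{AFP}).
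\begin{itemize}
\item[(i)] $V(\phi)$ is finite exactly when $\phi\in BV(\Omega)$, and then
\[V(\phi)=|D\phi|(\Omega)+\intb|\phi|.\]
\item[(ii)] $V$ is a norm on $BV(\Omega)$, and $\|\phi\|_1\le C_\Omega V(\phi)$. It is lower semicontinuous in $L^1(\Omega)$, and sets on which it is bounded are relatively compact in $L^1(\Omega)$.
\item[(iii)] (Coarea formula.) $V(\phi)=\int_0^\infty\Per([\phi>t])\,dt$ for $0\le\phi\in L^1(\Omega)$.
\item[(iv)] $|D(a\vee b)|(\Omega)+|D(a\wedge b)|(\Omega)\le|Da|(\Omega)+|Db|(\Omega)$ for $a,b\in BV(\Omega)$.
\end{itemize}

\subsection{Green's formula}

Let $X(\Omega)=\{z\in L^\infty(\Omega;\R^N):\Div z\in L^1(\Omega)\}$. Take $z\in X(\Omega)$ with $\|z\|_\infty\le1$, and $\phi\in BV(\Omega)\cap L^\infty(\Omega)$. Anzellotti \cite{An} proved that the distribution $(z,D\phi):=\Div(\phi z)-\phi\Div z$ is a measure and that $z$ has a normal trace $[z,\nu]\in L^\infty(\partial\Omega)$. They satisfy
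\begin{equation}\label{bounds}
|(z,D\phi)|\le|D\phi|,\qquad|[z,\nu]|\le1,
\end{equation}
and Green's formula
\begin{equation}\label{green}
\into\phi\Div z+(z,D\phi)(\Omega)=\intb[z,\nu]\,\phi .
\end{equation}
By its definition, $(z,D\phi)$ is linear in $\phi$, vanishes for constant $\phi$, and is compatible with restriction to open subsets.

\section{Large solutions and their uniqueness}\label{sec3}

We use the definition of \cite{MP}, without imposing any integrability on $u$ in advance.

\begin{definition}\label{def}
Let $u:\Omega\to\R$ be measurable, with $T_k(u)\in BV(\Omega)$ for all $k>0$. We call $u$ a distributional solution of $\Delta_1u=f(u)$ if some $z\in X(\Omega)$ with $\|z\|_\infty\le1$ satisfies
\[\Div z=f(u),\qquad(z,DT_k(u))=|DT_k(u)|\quad\text{for all }k>0.\]
We call $u$ a large solution of \eqref{main} if, in addition, $[z,\nu]=1$ holds $\Hn$-a.e.\ on $\partial\Omega$.
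\end{definition}

The next result is \cite[Theorem 3.1]{MP}, and we prove it with the same test function.

\begin{theorem}\label{maximal}
Assume $(H_1)$. If $u$ is a large solution and $\bar u$ is a distributional solution, then $\bar u\le u$ a.e. In particular, there is at most one large solution.
\end{theorem}

\begin{proof}
Let $z,\bar z$ be the corresponding fields. Set $a=T_k(u)$, $b=T_k(\bar u)$ and
\[g=(b-a)^+=b-(a\wedge b)=(a\vee b)-a.\]
By \eqref{bounds} and (iv),
\begin{align*}
(\bar z,Dg)(\Omega)&\ge|Db|(\Omega)-|D(a\wedge b)|(\Omega)\\
&\ge|D(a\vee b)|(\Omega)-|Da|(\Omega)\ge(z,Dg)(\Omega).
\end{align*}
Hence \eqref{green} gives
\[\into g\,(f(\bar u)-f(u))\le\intb([\bar z,\nu]-1)\,g\le0.\]
Since $f(\bar u)>f(u)$ wherever $g>0$, we get $g=0$ a.e. Now let $k\to\infty$.\qed
\end{proof}

\section{Existence for a general absorption term}\label{sec4}

\subsection{A criterion}

We first reduce Definition \ref{def} to two inequalities in which no vector field appears.

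\begin{lemma}\label{crit}
Let $u:\Omega\to\R$ be measurable with $0\le f(u)\in L^1(\Omega)$, and set $\phi_k=k-T_k(u)$. Suppose that
\begin{itemize}
\item[(a)] $\into f(u)\varphi\le\into|\nabla\varphi|$ for all Lipschitz $\varphi\ge0$ with compact support in $\Omega$;
\item[(b)] $V(\phi_k)\le\into f(u)\phi_k$ for all $k>0$.
\end{itemize}
Then $u$ is a large solution of \eqref{main}.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega)$, apply (a) to $|\varphi|$ to get $|\into f(u)\varphi|\le\|\nabla\varphi\|_1$. Thus $\nabla\varphi\mapsto-\into f(u)\varphi$ is a linear functional of norm at most $1$ on a subspace of $L^1(\Omega;\R^N)$. By the Hahn--Banach theorem, it is represented by a field $z$ with $\|z\|_\infty\le1$. This means that $\Div z=f(u)$, so $z\in X(\Omega)$.

We have $0\le\phi_k/k\le2$ and $\phi_k/k\to1$ pointwise as $k\to\infty$. Lower semicontinuity, (b), dominated convergence and \eqref{green} give
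\[\Hn(\partial\Omega)=V(1)\le\liminf_{k\to\infty}V(\phi_k/k)\le\into f(u)=\intb[z,\nu].\]
As $[z,\nu]\le1$, this forces $[z,\nu]=1$.

Finally, $T_k(u)\in BV(\Omega)$ by (b). Using (b) and \eqref{green} again,
\[|DT_k(u)|(\Omega)+\intb\phi_k=V(\phi_k)\le\into\phi_k\Div z=(z,DT_k(u))(\Omega)+\intb\phi_k.\]
So the nonnegative measure $|DT_k(u)|-(z,DT_k(u))$ vanishes.\qed
\end{proof}

\subsection{The minimum problem}

The functional \eqref{J} is $J(w)=V(w)-\into\log w$, where $\log0=-\infty$.

\begin{lemma}\label{min}
$J$ has a minimizer $w$ among the nonnegative functions in $BV(\Omega)$, and $w>0$ a.e. The function $v=1/w$ satisfies
\begin{align}
\into v\varphi&\le V(\varphi)&&\text{for all }0\le\varphi\in BV(\Omega),\label{A}\\
\Per([v<\lambda])&\le\int_{[v<\lambda]}v&&\text{for all }\lambda\in\R.\label{B}
\end{align}
\end{lemma}

\begin{proof}
From $\log s\le s/(2C_\Omega)+\log(2C_\Omega)$ and (ii) we get
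\[J(w)\ge\tfrac12V(w)-|\Omega|\log(2C_\Omega).\]
Also $J(1)<+\infty$. Hence a minimizing sequence $w_n$ converges, up to a subsequence, in $L^1(\Omega)$ and a.e.\ to some $w\ge0$ in $BV(\Omega)$. By (ii) and Fatou's lemma applied to $w_n-\log w_n\ge0$, the limit $w$ is a minimizer. Since $J(w)$ is finite, $\log w\in L^1(\Omega)$ and $w>0$ a.e.

For $\varphi\ge0$ and $t>0$, the inequality $J(w)\le J(w+t\varphi)$ gives
\[\into\frac{\log(1+tv\varphi)}{t}\le\frac{V(w+t\varphi)-V(w)}{t}\le V(\varphi).\]
Letting $t\to0^+$, Fatou's lemma yields \eqref{A}.

Next, $J(tw)=tV(w)-|\Omega|\log t-\into\log w$ is minimal at $t=1$. Therefore $V(w)=|\Omega|=\into vw$. With $E_t=[w>t]$, the coarea formula and Fubini's theorem turn this into
\[\int_0^\infty\Per(E_t)\,dt=\int_0^\infty\Big(\int_{E_t}v\Big)dt<+\infty.\]
By \eqref{A}, $\int_{E_t}v\le\Per(E_t)$ for every $t$, so equality holds for a.e.\ $t$. Given any $t>0$, choose $t_n\downarrow t$ for which equality holds. Then $E_{t_n}$ increases to $E_t$, and
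\[\Per(E_t)\le\liminf_{n\to\infty}\Per(E_{t_n})\le\int_{E_t}v.\]
This is \eqref{B}, because $[v<\lambda]$ equals $E_{1/\lambda}$ for $\lambda>0$ and is empty otherwise.\qed
\end{proof}

\subsection{The existence theorem}

The only consequence we use of the uniform interior ball condition with radius $s_\Omega$ is that $\Omega$ is a union of open balls of radius $s_\Omega$.

\begin{theorem}\label{exist}
Assume $(H_2')$, and let $w$ be given by Lemma \ref{min}. Then $u=f^{-1}(1/w)$ is the unique large solution of \eqref{main}. It is bounded from below and locally bounded. If $\Omega$ satisfies a uniform interior ball condition, then $u\in BV(\Omega)\cap L^\infty(\Omega)$.
\end{theorem}

\begin{proof}
The function $u$ is measurable because $f^{-1}$ is monotone, and $f(u)=v>0$. Inequality \eqref{A} gives $f(u)\in L^1(\Omega)$ (take $\varphi=1$) and condition (a) of Lemma \ref{crit}. Since $[u<s]=[v<f(s)]$, the coarea formula and \eqref{B} give
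\[V(\phi_k)=\int_{-k}^k\Per([u<s])\,ds\le\int_{-k}^k\Big(\int_{[u<s]}f(u)\Big)ds=\into f(u)\phi_k,\]
which is (b). So $u$ is a large solution, and it is unique by Theorem \ref{maximal}.

For the bounds, note that the constant $f^{-1}(N/r)$ is a large solution in $B_r(x_0)$, with $z=(x-x_0)/r$. Distributional solutions restrict to distributional solutions on Lipschitz subdomains. Theorem \ref{maximal}, applied first in $\Omega$ and then in the ball, therefore gives
\begin{align*}
u&\ge f^{-1}(N/R)\quad\text{a.e.\ in }\Omega,&&\text{if }\Omega\subset B_R(x_0),\\
u&\le f^{-1}(N/r)\quad\text{a.e.\ in }B_r(x_0),&&\text{if }B_r(x_0)\subset\Omega.
\end{align*}
Under the interior ball condition, countably many balls $B_{s_\Omega}(x_j)\subset\Omega$ cover $\Omega$. Hence $u$ is bounded, and $u=T_k(u)\in BV(\Omega)$ for large $k$.\qed
\end{proof}

The proof of the main theorem is now complete. The rest of this section discusses its statement.

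Since $f(u)\in L^1(\Omega)$, we have $u\in L^1(\Omega)$ on every $\Omega$ if $f$ grows at least linearly, and in particular if $f(s)=s$. In general, by uniqueness, an integrable large solution exists if and only if $f^{-1}(1/w)\in L^1(\Omega)$. This can fail on a convex body.

\begin{example}\label{square}
Let $\Omega=\,]0,1[^2$ and $f(s)=\operatorname{sign}(s)\sqrt{|s|}$. Then $f^{-1}(t)=t|t|$ is increasing and locally Lipschitz. Let $u$ be a large solution, and let $G_r=\{x\in\Omega:x_1+x_2<r\}$ for $0<r<1$. Taking $\phi=\chi_{G_r}$ in \eqref{green} gives $\int_{G_r}f(u)\ge2r-\sqrt2\,r$. Since $|G_r|=r^2/2$, the Cauchy--Schwarz inequality yields
\[\int_{G_r}|u|=\int_{G_r}f(u)^2\ge2(2-\sqrt2)^2.\]
The right-hand side does not tend to zero with $r$, so $u\notin L^1(\Omega)$.
\end{example}

\begin{remark}\label{sharp}
If $f$ is increasing and \eqref{main} is solvable on every ball, then $(H_2')$ holds. Indeed, let $u$ be a large solution in $B=B_R(0)$, with field $z$. By \eqref{green}, the mean value of $f(u)$ is $N/R$, and
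\[\int_B\Big(f(u)-\frac NR\Big)T_k(u)=\Big(\frac xR,DT_k(u)\Big)(B)-|DT_k(u)|(B)\le0.\]
Equivalently,
\[\int_B\int_B\big(f(u(x))-f(u(y))\big)\big(T_k(u(x))-T_k(u(y))\big)\,dx\,dy\le0.\]
The integrand is nonnegative, and it is positive where its second factor is nonzero. As $k$ is arbitrary, $u$ is constant, and so $N/R=f(u)\in f(\R)$.
\end{remark}

\begin{remark}
For $E\subset\Omega$ and $\lambda>0$, inequalities \eqref{A} and \eqref{B} give
\[\Per(E)-\lambda|E|\ge\int_E(v-\lambda)\ge\int_{[v<\lambda]}(v-\lambda)\ge\Per([v<\lambda])-\lambda\,|[v<\lambda]|.\]
So $[v<\lambda]$ minimizes $\Per(E)-\lambda|E|$ among subsets of $\Omega$, and every minimizer lies between $[v<\lambda]$ and $[v\le\lambda]$ up to null sets. Thus $v=-H_\Omega$, in agreement with the formula found in \cite{MP} for convex bodies.
\end{remark}

\section{The limit as $p\to1^+$}\label{sec5}

In this section we assume $(H_3)$, which implies $(H_2')$. A solution of \eqref{plap} is a nonnegative $u_p\in W^{1,p}_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$ such that $k-T_k(u_p)\in W^{1,p}_0(\Omega)$ for all $k>0$, and
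\begin{equation}\label{weak}
\into|\nabla u_p|^{p-2}\nabla u_p\cdot\nabla\psi+\into f(u_p)\psi=0
\end{equation}
for every $\psi\in W^{1,p}(\Omega)$ with compact support in $\Omega$.

As in \cite{MP}, we take the existence of $u_p$ from \cite[Theorem 3.3]{Ma}: a solution exists if $\Omega$ is of class $C^2$, $N\ge2$, and $f$ is continuous and increasing with $f(0)=0$ and satisfies \eqref{KO}. Under $(H_3)$, condition \eqref{KO} holds for $1<p<1+q$. The convergence itself needs no smoothness of $\partial\Omega$.

\begin{theorem}\label{stab}
Assume $(H_3)$. For each $p>1$ close to $1$, let $u_p$ be any solution of \eqref{plap}. Then, as $p\to1^+$, $u_p$ converges in $L^1_{loc}(\Omega)$ to the large solution of \eqref{main}.
\end{theorem}

The two estimates below are versions of \cite[Theorem 5.3 and Lemma 5.4]{MP}, and the lower semicontinuity step also comes from that paper. Lemma \ref{crit} makes the rest of the argument there unnecessary. We need no barriers, no uniform local $L^\infty$ bounds, and no limit of the fields $|\nabla u_p|^{p-2}\nabla u_p$.

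\subsection{A priori estimates}

\begin{lemma}
Let $p_0=\min(2,1+q/2)$ and $1<p\le p_0$. For every $\omega\subset\subset\Omega$ and $k>0$,
\begin{align}
\int_\omega\big(|\nabla u_p|^p+u_p^{1+q}\big)&\le C_\omega,\label{loc}\\
\into|\nabla T_k(u_p)|^p&=\into f(u_p)\,(k-T_k(u_p)),\label{glob}
\end{align}
where $C_\omega$ depends neither on $p$ nor on $u_p$.
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $\omega$, and let $m=p_0(1+q)/(1+q-p_0)$. On $[\eta>0]$ set $b=m|\nabla\eta|u_p/\eta$. Testing \eqref{weak} with $u_p\eta^m$ gives
\[\into\eta^m\big(|\nabla u_p|^p+c\,u_p^{1+q}\big)\le\int_{[\eta>0]}\eta^m|\nabla u_p|^{p-1}b.\]
Apply Young's inequality, first with exponent $p$ and then with exponent $(1+q)/p_0$:
\[|\nabla u_p|^{p-1}b\le\tfrac12|\nabla u_p|^p+1+b^{p_0},\qquad b^{p_0}\le\tfrac c2u_p^{1+q}+C\eta^{-m}.\]
Here $C$ is independent of $p$. Absorbing the terms containing $u_p$ gives \eqref{loc}.

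For \eqref{glob}, let $\phi=k-T_k(u_p)$, and take $\psi_n\in C_c^\infty(\Omega)$ with $\psi_n\to\phi$ in $W^{1,p}(\Omega)$. The functions $\phi\wedge\psi_n^+$ are admissible in \eqref{weak} and converge to $\phi$ in $W^{1,p}(\Omega)$. They vanish a.e.\ on $[u_p\ge k]$, and so do their gradients. On $[u_p<k]$ we have $\nabla u_p=-\nabla\phi\in L^p$ and $0\le f(u_p)\le f(k)$. We may therefore let $n\to\infty$ in \eqref{weak}, which gives \eqref{glob}.\qed
\end{proof}

\subsection{Proof of the convergence}

By \eqref{loc}, the family $u_p$ is bounded in $W^{1,1}_{loc}(\Omega)$. Hence every sequence $p\to1^+$ has a subsequence along which $u_p\to u\ge0$ in $L^1_{loc}(\Omega)$ and a.e. We check that $u$ satisfies the hypotheses of Lemma \ref{crit}. Write $p'=p/(p-1)$.

Let $\varphi\ge0$ be Lipschitz and supported in $\omega\subset\subset\Omega$. By \eqref{weak}, H\"older's inequality and \eqref{loc},
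\[\into f(u_p)\varphi\le\int_\omega|\nabla u_p|^{p-1}|\nabla\varphi|\le C_\omega^{1/p'}\|\nabla\varphi\|_p\longrightarrow\|\nabla\varphi\|_1.\]
Since $f$ is continuous, Fatou's lemma gives (a).

Now use (a) with $\varphi=1\wedge(d/\varepsilon-1)^+$, where $d=\operatorname{dist}(\cdot,\partial\Omega)$. Because $\partial\Omega$ is Lipschitz, $\into|\nabla\varphi|\le|[d<2\varepsilon]|/\varepsilon\le C$. Letting $\varepsilon\to0$ gives $f(u)\in L^1(\Omega)$.

Finally, the inequality $a\le a^p+1/p'$ for $a\ge0$ and \eqref{glob} give
\[V(k-T_k(u_p))=\into|\nabla T_k(u_p)|\le\into f(u_p)\,(k-T_k(u_p))+\frac{|\Omega|}{p'}.\]
The last integrand lies between $0$ and $kf(k)$, and $T_k(u_p)\to T_k(u)$ in $L^1(\Omega)$. Dominated convergence and the lower semicontinuity of $V$ give (b).

Thus $u$ is a large solution. By Theorem \ref{maximal} it does not depend on the subsequence, so the whole family converges. This proves Theorem \ref{stab}.\qed

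\end{document}
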